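\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Exact Low Frequency Limit of the Virial Expansion\\ for Time-Reversal Invariant Insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the two-level term of the virial expansion for almost diagonal Gaussian orthogonal random matrices is exact at low frequencies in insulators with hopping $B/r^{\alpha}$, $\alpha>d$. The parameter $B$ may have any fixed value below an explicit threshold, and the result is uniform in the matrix size. All further levels only renormalize the density of states and the inverse participation ratio. An analogous statement holds for resonances of any number of levels. For the insulating power law banded ensemble we obtain the singularity $(B/\omega)^{d/\alpha}$ of the spectral and eigenfunction correlation functions with exact amplitudes.
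\end{abstract}

\section{Introduction}

Almost diagonal random matrix theories (ADRMT) describe disordered systems in which hopping is weak compared with the on-site disorder. Their main example is the power law banded ensemble (PLBRMT), with hopping of size $B/r^\alpha$ \cite{Mirlin}. At small $B$ it is an insulator for $\alpha>d$ and is expected to be critical for $\alpha=d$, where $d$ is the space dimension.

The virial expansion (VE) orders the correlation functions of an ADRMT by the number of interacting levels \cite{YK,YO}, building on Levitov's resonance counting \cite{Levitov}. Kronm\"uller, Yevtushenko and Cuevas \cite{KYC} extended its supersymmetric form to the orthogonal class. They expressed the two-level contribution to the spectral correlation function $R_2$, and to the correlation function $C_2$ of the local density of states (LDOS), through Bessel functions. Three-level terms were later used to find critical exponents in the unitary class \cite{KOYC,KOY}. These results are terms of a formal expansion at $B\to0$, with no bound on the remainder.

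In an insulator the low frequency correlations are attributed to resonant pairs of distant states. This idea is due to Mott \cite{Mott} and has been developed in \cite{KLP,CK}. For power law hopping, Titum, Quito and Syzranov \cite{TQS} found a correction $\propto\omega^{-d/\alpha}$ to Poisson statistics by a non-rigorous calculation at very strong disorder. Rigorous work on long-range models has concerned localization \cite{AM,DMR,JS} and lower bounds on the localization length \cite{FYY}. For short-range models there is an upper bound of Mott type on the conductivity \cite{KLM}. We know of no proof of the low frequency law for power law hopping, and of no calculation of its amplitude at fixed $B$.

The present paper supplies both. For $\alpha>d$ and fixed $B\le B_0$ we prove that, in the thermodynamic limit and for $\omega\to0$,
\begin{equation}\label{headline}
NR_2(\omega)\simeq-A\Big(\frac B\omega\Big)^{d/\alpha},\qquad
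NC_2(\omega)\simeq\frac{d}{2(\alpha-d)}\,I(E)\,A\Big(\frac B\omega\Big)^{d/\alpha}.
\end{equation}
Here $N$ is the number of sites, $I(E)$ is the exact mean inverse participation ratio, and $A$ is the explicit constant \eqref{A}, which depends on neither $B$ nor the energy $E$. The frequency resolution may be any fixed fraction of $\omega$. Eq.~\eqref{headline} follows from a stronger result: the Bessel function formulas of \cite{KYC}, with renormalized prefactors, are asymptotically exact at every system size.

Section 2 contains the definitions. Sections 3 and 4 introduce a resolvent representation and its path expansion, and Section 5 reduces a group of resonant levels to a small matrix. The generic results, Theorems \ref{Tk}--\ref{TR}, are proved in Section 6 and applied to the insulating PLBRMT in Section 7. Two estimates are deferred to the appendices.

\section{Main Definitions}

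Let $\Lambda\subset\mathbb Z^d$ have $N$ sites. The real symmetric matrix $H$ on $\Lambda$ has independent centred Gaussian entries $\varepsilon_x=H_{xx}$ and $V_{xy}=H_{xy}$ ($x\ne y$), with
\begin{equation}
\av{\varepsilon_x^2}=1,\qquad \av{V_{xy}^2}=\sigma_{xy}^2,\qquad \sigma_{xy}=B\varphi(x-y).
\end{equation}
The function $\varphi$ is even and positive, and $|k|^\alpha\varphi(k)\to1$ at infinity, with $\alpha>d$. Put $\gamma=d/\alpha$. We fix $s$ and $B_0$ such that
\begin{equation}\label{cond}
\gamma(2-\gamma)<s<1,\qquad \kappa\equiv\frac{B_0^s}{\cos(\pi s/2)}\sum_{k\neq0}\varphi(k)^s<1,
\end{equation}
and assume $0<B\le B_0$. Since $s>\gamma$, such a $B_0$ exists for every $\alpha>d$.

Let $E_m$ and $\psi_m$ be the eigenvalues, which are almost surely simple, and the normalized eigenvectors. Define
\begin{equation}
\rho_x(E)=\Big\langle\sum_m\psi_m(x)^2\delta(E-E_m)\Big\rangle,\qquad
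J_x(E)=\Big\langle\sum_m\psi_m(x)^4\delta(E-E_m)\Big\rangle,
\end{equation}
and the correlation functions
\begin{align}
R(E',E'')&=\Big\langle\sum_{m\ne n}\delta(E'-E_m)\delta(E''-E_n)\Big\rangle-\sum_{x,y}\rho_x(E')\rho_y(E''),\\
C_x(E',E'')&=\Big\langle\sum_{m\ne n}\psi_m(x)^2\psi_n(x)^2\delta(E'-E_m)\delta(E''-E_n)\Big\rangle .
\end{align}
In the normalization of \cite{KYC}, $R_2=\Delta^2R$ and $C_2=\Delta^2\sum_xC_x$ at energies $E\pm\omega/2$, $\omega\neq0$, where $1/\Delta=\sum_x\rho_x(E)$. We have dropped from $C_2$ the product of averages, which is bounded and does not affect the singularity.

We examine these functions on an energy scale $\eta$ around $E$:
\begin{equation}
C_x[f]=\iint C_x(E+\eta u,E+\eta v)f(u,v)\,du\,dv,
\end{equation}
and likewise $R[f]$. We call $f$ \emph{admissible} if it is continuous and $|f|\le c\,(1+u^2)^{-1}(1+v^2)^{-1}$. Write $\delta_z(u)=\pi^{-1}\im(u-z)^{-1}$. The choice $f=\delta_{\lambda_1}(u)\delta_{\lambda_2}(v)$, $\im\lambda_j>0$, corresponds to Green's functions at $z_j=E+\eta\lambda_j$. We also set
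\[
z_0=E+i\eta,\qquad t_{xy}=\sigma_{xy}/\eta,\qquad \cN=(B/\eta)^\gamma .
\]
Up to a constant, $\cN$ counts the sites whose hopping to a given site exceeds $\eta$.

Constants $c$ and $o(\cdot)$ estimates may depend on $d,\alpha,\varphi,s,B_0$ and the test functions. \emph{They are uniform in $\Lambda$, $E$, $B$ and the sites.} The symbol $o(\cdot)$ refers to $\eta\to0$.

The \emph{bare $k$-level model} is the $k\times k$ symmetric matrix
\begin{equation}\label{bare}
h_{jj}=a_j,\qquad h_{ij}=t_{ij}g_{ij}\quad(i<j),
\end{equation}
where the $g_{ij}$ are independent standard Gaussians and $a$ is integrated over $\mathbb R^k$. Its eigenvalues and eigenvectors are denoted by $\nu_m$ and $\chi_m$.

For $k=2$ put $\varpi=|\nu_1-\nu_2|/t$. The Jacobian from $a$ to the eigenvalues is $2(1-4g^2/\varpi^2)^{-1/2}$ for $\varpi>2|g|$, and $\chi_1(1)^2\chi_2(1)^2=g^2/\varpi^2$. The density of level pairs is therefore $2\cR(\varpi)$, and the LDOS correlator is $\cC(\varpi)$, where
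\begin{align}
\cR(\varpi)&=\av{(1-4g^2/\varpi^2)_+^{-1/2}}=\sqrt{2\pi X}\,e^{-X}I_0(X),\label{cR}\\
\cC(\varpi)&=\av{\frac{2g^2}{\varpi^2}(1-4g^2/\varpi^2)_+^{-1/2}}=\frac{\sqrt{2\pi X}}4\,e^{-X}\big[I_0(X)-I_1(X)\big].\label{cC}
\end{align}
Here $X=\varpi^2/16$, the factor $(\cdot)_+^{-1/2}$ vanishes for negative argument, and the Bessel functions result from the substitution $2g=\varpi\sin\theta$. These are the functions found in \cite{KYC}. Both $\cC$ and $|\cR-1|$ are at most $c\min(1,\varpi^{-2})$. We abbreviate
\[
\cC_t[f]=\iint f(u,v)\,\cC(|u-v|/t)\,du\,dv,
\]
and define $\cR_t[f]$ in the same way.

\section{Resolvent Representation of the Correlation Functions}

For $X\subset\Lambda$ let $G^X(z)=(H_X-z)^{-1}$, where $H_X$ is the restriction of $H$ to $X$, and let $G=G^\Lambda$. Real $z$ is allowed, since the inverse exists almost surely. For $x\in X$ define $\zeta_x^X$ and the vector $U_x^X$ by
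\begin{equation}
G^X_{xx}=\frac1{\varepsilon_x-\zeta^X_x},\qquad U^X_x(k)=\frac{G^X_{kx}}{G^X_{xx}} .
\end{equation}
With $v=(V_{kx})_{k\ne x}$, the Schur formula gives $\zeta^X_x=z+v\cdot G^{X\setminus x}v$, and $U_x^X=-G^{X\setminus x}v$ away from $x$. Neither depends on $\varepsilon_x$. The resolvent identity yields
\begin{equation}\label{dz}
\zeta(z)-\zeta(z')=(z-z')\,U(z)\cdot U(z'),\qquad \im\zeta(z)=\im z\,\|U(z)\|^2,
\end{equation}
where the dot is the bilinear product.

Eigenvalues solve $\zeta_x^\Lambda(E)=\varepsilon_x$, and at a solution $\psi(x)^{-2}=\|U\|^2=d\zeta/dE$. If $\rho_0$ is the standard Gaussian density, integration over $\varepsilon_x$ gives
\begin{equation}\label{rhoJ}
\rho_x(E)=\av{\rho_0(\zeta^\Lambda_x(E))},\qquad J_x(E)=\av{\rho_0(\zeta^\Lambda_x(E))\,\|U^\Lambda_x(E)\|^{-2}} .
\end{equation}

For $S=\{x_1,\dots,x_k\}$ let $G_S$ be the $S\times S$ block of $G$ and $M=G_S^{-1}$. Then $M_{jj}=\varepsilon_{x_j}-\zeta_j$, where $\zeta_j$ is computed with the other sites of $S$ removed. The off-diagonal entries are effective hoppings,
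\begin{equation}\label{w}
M_{ij}=w_{x_ix_j},\qquad w_{xy}=\sum_{l\in X\setminus y}V_{yl}\,U_x^{X\setminus y}(l),\qquad X=(\Lambda\setminus S)\cup\{x,y\}.
\end{equation}
Neither $\zeta_j$ nor $w$ depends on the energies $\varepsilon_x$, $x\in S$. For $S=\{x,y\}$, inversion of $M$ gives
\begin{equation}\label{pair}
\begin{gathered}
\zeta_x^\Lambda-\zeta_x^{\Lambda\setminus y}=w_{xy}^2G^{\Lambda\setminus x}_{yy},\\
U_x^\Lambda=U_x^{\Lambda\setminus y}+U_x^\Lambda(y)\,U_y^{\Lambda\setminus x},\qquad U_x^\Lambda(y)=-w_{xy}G^{\Lambda\setminus x}_{yy}.
\end{gathered}
\end{equation}

All observables below will be dominated by
\begin{equation}
P_S=\prod_{j=1}^k\im G^{\Lambda_j}_{x_jx_j}(z_0),\qquad \Lambda_j=\Lambda\setminus\{x_1,\dots,x_{j-1}\}.
\end{equation}
The following lemma is a form of Minami's estimate and its extensions \cite{Minami,BHS,CGK}.

\begin{lemma}\label{Lmin}
One has $\det\im G_S(z_0)\le P_S$ and $\int P_S\prod_jd\varepsilon_{x_j}=\pi^k$.
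\end{lemma}

\begin{proof}
The matrix $\im G_S/\eta$ is the Gram matrix of the columns $x_1,\dots,x_k$ of $G$. Column $x_j$ of $G^{\Lambda_j}$ differs from column $x_j$ of $G$ by a combination of the preceding columns. Hadamard's inequality gives the first claim. For the second, integrate in the order $j=1,2,\dots$. Each integral is $\int\im(\varepsilon-\zeta)^{-1}d\varepsilon=\pi$.
\end{proof}

\section{The Path Expansion}

For $l\neq x$ we have $U_x^X(l)=-\sum_jV_{xj}G^{X\setminus x}_{jj}U_j^{X\setminus x}(l)$. Iteration gives a finite sum over self-avoiding paths $p=(p_0=x,\dots,p_n=l)$ in $X$:
\begin{equation}\label{paths}
U^X_x(l)=\sum_pT^X_p,\qquad T^X_p=\prod_{m=1}^n\Big(-V_{p_{m-1}p_m}\,G^{X\setminus\{p_0,\dots,p_{m-1}\}}_{p_mp_m}\Big).
\end{equation}
We estimate it by fractional moments, as in \cite{AM,Schenker,DMR}.

For a standard Gaussian $g$ and any complex $\zeta$, rearrangement gives $\av{|g-\zeta|^{-s}}\le\av{|g|^{-s}}$. Also $\av{|g|^s}\av{|g|^{-s}}=1/\cos(\pi s/2)$. Averaging successively over $\varepsilon_{p_1},V_{p_0p_1},\varepsilon_{p_2},\dots$, we find
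\begin{equation}\label{weight}
\av{|T_p^X|^s}\le\prod_mq(p_m-p_{m-1}),\qquad q(k)=\frac{B^s\varphi(k)^s}{\cos(\pi s/2)} .
\end{equation}
We call this product the \emph{weight} of $p$. The same bound holds for the terms of $w_{xy}$ obtained from \eqref{w} and \eqref{paths}.

A path of $n$ steps from $x$ to $y$ has a step of length at least $|x-y|/n$. The total weight of such paths is therefore at most
\begin{equation}\label{nstep}
c\,n^{1+\alpha s}\big[\kappa (B/B_0)^s\big]^{n-1}\sigma_{xy}^s .
\end{equation}
Summing over $n$, we obtain for all $X$, $z$ and $x\neq y$
\begin{equation}\label{FM}
\av{|U^X_x(y)|^s}\le c\,\sigma_{xy}^s,\qquad \av{|w_{xy}|^s}\le c\,\sigma_{xy}^s .
\end{equation}
In particular $\|U\|^s\le\sum_l|U(l)|^s$ has bounded mean, so $\|U\|$ is tight.

\begin{lemma}\label{Lloc}
For $x\in A\subset X$,
\begin{equation}\label{loc}
\av{|\zeta_x^X(z)-\zeta_x^A(z)|^{s/2}}\le c\sum_{l\in X\setminus A}\sigma_{xl}^s .
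\end{equation}
If $X$ and $X'$ agree within distance $\ell$ of $x$, then
\[
\zeta_x^X(z)-\zeta_x^{X'}(z'),\qquad G^X_{xx}(z)-G^{X'}_{xx}(z'),\qquad \|U_x^X(z)-U_x^{X'}(z')\|
\]
tend to zero in probability as $\ell\to\infty$ and $z-z'\to0$, uniformly in all other parameters.
\end{lemma}

\begin{proof}
Evaluating $U^A_x\cdot(H_X-z)U_x^X$ in two ways gives
\[
\zeta_x^X-\zeta_x^A=-\sum_{l\in X\setminus A}\Big(\sum_{j\in A}V_{lj}U^A_x(j)\Big)U^X_x(l).
\]
Each of the two factors in the $l$-th term has $s$-th moment at most $c\sigma_{xl}^s$, by \eqref{FM}. The inequality $|\sum a_lb_l|^s\le\sum|a_l|^s\sum|b_l|^s$ and Cauchy--Schwarz give \eqref{loc}.

Together with \eqref{dz} this proves the claim for $\zeta$. The claim for $G_{xx}$ follows because $G_{xx}$ is tight. In \eqref{paths}, the paths leaving the ball of radius $\ell_0$ around $x$ have a total weight that vanishes as $\ell_0\to\infty$. The other paths are finite in number, and each of their factors converges by the claim for the diagonal elements of $G$.
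\end{proof}

\section{Parametrization of the Resonant Levels}

Fix $k$ and $T$, and let $S=\{x_1,\dots,x_k\}$ satisfy $t_{ij}\equiv t_{x_ix_j}\le T$ for all $i\ne j$. To prove a uniform $o(1)$ estimate, it suffices to take an arbitrary sequence of data with $\eta\to0$ and to prove the estimate along a subsequence. We may thus assume that the $t_{ij}$ converge and that one of two cases occurs:
\begin{itemize}
\item[(a)] $B\to0$;
\item[(b)] $B$ has a positive limit, so that $r=\min_{i\neq j}|x_i-x_j|\to\infty$.
\end{itemize}
In this section, limits of random variables are limits in probability.

In case (a) let $A_j=\{x_j\}$. In case (b) let $A_j$ consist of the sites of $\Lambda$ within distance $\sqrt r$ of $x_j$. Define the real quantities
\begin{equation}
\xi_j=\zeta^{A_j}_{x_j}(E),\qquad \tilde U_j=U^{A_j}_{x_j}(E),\qquad K_j=\|\tilde U_j\|^2\ge1 .
\end{equation}
The pairs $(\xi_j,K_j)$ are independent, and the $K_j$ are tight. If $z-E\to0$, and $X$ is either $\Lambda$ or $(\Lambda\setminus S)\cup\{x_j\}$, then
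\begin{equation}\label{approx}
\zeta^X_{x_j}(z)-\xi_j\to0,\qquad \|U^X_{x_j}(z)-\tilde U_j\|\to0 .
\end{equation}
This is Lemma \ref{Lloc} in case (b), and follows from \eqref{FM} and \eqref{loc} in case (a). Hence, by \eqref{rhoJ},
\begin{equation}\label{amp}
\av{\rho_0(\xi_j)}=\rho_{x_j}(E)+o(1),\qquad\av{\rho_0(\xi_j)/K_j}=J_{x_j}(E)+o(1).
\end{equation}

We replace the on-site energies in $S$ by new variables $a_j$:
\begin{equation}\label{subst}
\varepsilon_{x_j}=\re\zeta_j(z_0)+\eta K_ja_j .
\end{equation}

\begin{proposition}\label{Plin}
There are standard Gaussians $g_{ij}$, independent of each other, of all $(\xi_j,K_j)$ and of the energies in $S$, with the following property. Let $K=\mathrm{diag}(K_j)$ and let $h$ be given by \eqref{bare}. Then for fixed $a$ and fixed $\lambda$ with $\im\lambda>0$,
\begin{equation}\label{lin}
\eta^{-1}M(E+\eta\lambda)-K^{1/2}(h-\lambda)K^{1/2}\to0 .
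\end{equation}
\end{proposition}

\begin{proof}
By \eqref{dz} and \eqref{approx},
\[
\zeta_j(E+\eta\lambda)-\zeta_j(z_0)=\eta(\lambda-i)K_j+o(\eta),\qquad \im\zeta_j(z_0)=\eta K_j+o(\eta).
\]
This settles the diagonal entries. For the others we need
\begin{equation}\label{jump}
w_{x_ix_j}(E+\eta\lambda)=\sigma_{x_ix_j}\sqrt{K_iK_j}\,g_{ij}+o(\eta).
\end{equation}
In case (a), $K_j=1$ and we take $g_{ij}=V_{x_ix_j}/\sigma_{x_ix_j}$. By \eqref{nstep}, the paths with more than one step have total weight $O(B^s\sigma_{x_ix_j}^s)$, which gives \eqref{jump}. Case (b) is treated in Appendix A.
\end{proof}

The factors $K_j$ dress the hopping and the energies in the same way, so $h$ contains only the bare variances. The next lemma turns \eqref{lin} into a statement about averages.

\begin{lemma}\label{Lav}
Let $\Phi$ be a function of $H$ with $|\Phi|\le cP_S$. Suppose that after the substitution \eqref{subst}, for almost every $a$,
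\[
\Phi\prod_j(\eta K_j)-\Phi_\infty(a,K,g)\to0,
\]
where $|\Phi_\infty|\le cP_\infty$ and $P_\infty$ is the function $P_S$ for the matrix $h$ at $z_0=i$. Then
\[
\av\Phi=\Big\langle\prod_j\rho_0(\xi_j)\int d^ka\,\Phi_\infty\Big\rangle+o(1).
\]
\end{lemma}

\begin{proof}
Let $P'=P_S\prod_j(\eta K_j)$. Applying \eqref{lin} to principal submatrices gives $P'-P_\infty\to0$. By Lemma \ref{Lmin}, both functions have integral $\pi^k$ over $a$. Scheff\'e's argument then gives $\av{\int|P'-P_\infty|\,d^ka}\to0$. Applied to $h$ itself, the same argument allows us to exchange the $t_{ij}$ and their limits.

Now $\av\Phi=\av{\int\Psi\,d^ka}$ with $\Psi=\Phi\prod_j\eta K_j\rho_0(\varepsilon_{x_j})$. Put $\Psi_\infty=\Phi_\infty\prod_j\rho_0(\xi_j)$. Then $\Psi-\Psi_\infty\to0$ and
\[
|\Psi-\Psi_\infty|\le\min\big(|\Psi-\Psi_\infty|,\,2cP_\infty\big)+c|P'-P_\infty| .
\]
Dominated convergence completes the proof.
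\end{proof}

\section{Generic Results for the Correlation Functions}

\subsection{An Arbitrary Number of Levels}

For $z_i=E+\eta\lambda_i$ define
\begin{equation}
D_S=\sum_{m_1,\dots,m_k}\det\big[\psi_{m_i}(x_j)\big]^2\prod_{i=1}^k\delta_{z_i}(E_{m_i}).
\end{equation}
By the Cauchy--Binet formula, $\sum_{|S|=k}\av{D_S}$ is the broadened $k$-point correlation function of the eigenvalues. Thus $\av{D_S}$ is the part of this function carried by the sites $S$.

\begin{theorem}\label{Tk}
For fixed $k$ and $T$, uniformly over sets $S$ with all $t_{ij}\le T$,
\begin{equation}
\av{D_S}=\prod_{j=1}^k\rho_{x_j}(E)\;\Big\langle\int d^ka\sum_{\pi}\prod_{i=1}^k\delta_{\lambda_i}(\nu_{\pi(i)})\Big\rangle+o(1),
\end{equation}
where $\pi$ runs over the permutations of the eigenvalues of the bare model \eqref{bare}.
\end{theorem}

\begin{proof}
The quantity $D_S$ is the coefficient of $\tau_1\cdots\tau_k$ in $\det\sum_i\tau_i\im G_S(z_i)/\pi$. Since $\delta_{z_i}\le c\,\delta_{z_0}$, Lemma \ref{Lmin} gives $D_S\le cP_S$. By \eqref{lin},
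\[
\eta K^{1/2}G_S(z_i)K^{1/2}-(h-\lambda_i)^{-1}\to0 .
\]
Hence $D_S\prod_j(\eta K_j)$ approaches the same coefficient for $h$, which is the sum over permutations. Lemma \ref{Lav}, independence and \eqref{amp} give the result.
\end{proof}

To reach the full correlation functions we must sum over sites. For every $\eta,\tau>0$, the number of sites $y\neq x$ with $t_{xy}>\tau$ is at most $c\tau^{-\gamma}\cN$. Since $s>\gamma$,
\begin{equation}\label{count}
\sum_{y\neq x}\min(1,t_{xy}^s)\le c\,\cN .
\end{equation}
The terms with $t_{xy}\notin[1/T,T]$ contribute at most $c(T^{-\gamma}+T^{\gamma-s})\cN$ to this sum. This gives the following \emph{summation rule}. Suppose that $|e_y|\le c\min(1,t_{xy}^s)$, and that for each $T$ we have $e_y=o(1)$ uniformly for $t_{xy}\in[1/T,T]$. Then $\sum_ye_y=o(\cN)$.

\subsection{The LDOS Correlation Function}

\begin{theorem}\label{TC}
For admissible $f$ and $\eta\le B\le B_0$,
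\begin{equation}\label{resC}
C_x[f]=J_x(E)\sum_{y\neq x}\rho_y(E)\,\cC_{t_{xy}}[f]+o(\cN).
\end{equation}
\end{theorem}

\begin{proof}
We have $C_x[f]=\av{\Phi_f}$, where
\[
\Phi_f=\eta^{-2}\sum_{m\neq n}\psi_m(x)^2\psi_n(x)^2f(u_m,u_n),\qquad u_m=(E_m-E)/\eta .
\]

\emph{Step 1: the resonance partner.} Let $U=U_x^\Lambda(z_0)$ and $G'=G^{\Lambda\setminus x}(z_0)$. We distribute $\Phi_f$ over the sites $y\ne x$ with the weights
\[
\theta_y=\frac{(\im U(y))^2}{\|\im U\|^2},\qquad\sum_y\theta_y=1 .
\]
Take $f_0=(u-v)^2(1+u^2)^{-2}(1+v^2)^{-2}$. The spectral decomposition of the column $G_{xx}U$ of $G(z_0)$ gives
\[
\Phi_{f_0}=\tfrac12\eta^2|G_{xx}|^4\big(\|U\|^4-|U\cdot U|^2\big)\le2\eta^2|G_{xx}|^4\|U\|^2\|\im U\|^2 .
\]
Here we used $\|U\|^2-|U\cdot U|\le2\|\im U\|^2$. By \eqref{dz}, $\im G_{xx}=\eta\|U\|^2|G_{xx}|^2$ and $\eta\|U\|^2|G_{xx}|\le1$. Therefore
\[
\theta_y\Phi_{f_0}\le\frac{2\,\im G_{xx}\,(\im U(y))^2}{\eta\|U\|^4}.
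\]

There are two bounds on $\im U(y)$. Away from $x$ the resolvent identity gives $\im U=\eta G'\bar U$, whence $(\im U(y))^2\le\eta\|U\|^2\im G'_{yy}$. Eq.~\eqref{pair} gives $|U(y)|^2\le|w_{xy}|^2\im G'_{yy}/\eta$. As $\|U\|\ge1$, we obtain for $S=(x,y)$
\begin{equation}\label{dom}
\theta_y\Phi_{f_0}\le2P_S\min\big(1,|w_{xy}|^2/\eta^2\big).
\end{equation}
Lemma \ref{Lmin}, \eqref{FM} and \eqref{count} now give, for every $\eta>0$,
\begin{equation}\label{apriori}
\av{\theta_y\Phi_{f_0}}\le c\min(1,t_{xy}^s),\qquad C_x[f_0]\le c\,\cN .
\end{equation}

\emph{Step 2: the limit of one term.} Let $f$ have compact support away from the diagonal $u=v$. Then $|f|\le cf_0$, and $\Phi_f$ is a double integral of $f$ against the rescaled spectral measure at $x$. Let $t=t_{xy}\in[1/T,T]$ and substitute \eqref{subst}, with $x_1=x$ and $x_2=y$.

By \eqref{lin}, the Stieltjes transform of that measure approaches $K_1^{-1}[(h-\lambda)^{-1}]_{11}$ for each $\lambda$. Convergence of Stieltjes transforms implies vague convergence, so
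\[
\eta^2\Phi_f-K_1^{-2}\sum_{m\ne n}\chi_m(1)^2\chi_n(1)^2f(\nu_m,\nu_n)\to0 .
\]
By \eqref{pair} and \eqref{lin}, $U(y)$ approaches $-\sqrt{K_1/K_2}\;tg/(a_2-i)$, whose imaginary part is bounded away from zero in probability. By \eqref{pair} and \eqref{approx}, $\|\im U-\im U(y)\,\tilde U_2\|\to0$. Hence $\theta_y-1/K_2\to0$.

Lemma \ref{Lav} thus applies to $\theta_y\Phi_f$, with
\[
\Phi_\infty=K_1^{-1}\sum_{m\ne n}\chi_m(1)^2\chi_n(1)^2f(\nu_m,\nu_n).
\]
The required bound on $\Phi_\infty$ is \eqref{dom} for the matrix $h$. Using \eqref{amp} and \eqref{cC} we get
\[
\av{\theta_y\Phi_f}=J_x\rho_y\,\cC_t[f]+o(1).
\]
Since $|\cC_t[f]|\le c\min(1,t)$, the summation rule and \eqref{apriori} prove \eqref{resC} for such $f$.

\emph{Step 3: admissible $f$.} Apply \eqref{apriori} with $(E,\eta)$ replaced by any $(e,\tau)$. It shows that the $C_x$-measure of the set
\[
\{|E'-e|\le\tau,\ \ \tau\le|E'-E''|\le2\tau\}
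\]
is at most $c\tau^2(B/\tau)^\gamma$. The measure on the right of \eqref{resC} obeys the same bound.

Cover the strip $b\le|u-v|\le2b$ by such sets, with $\tau=\eta b$. An admissible $f$ collects at most $c\min(b^{1-\gamma},b^{-\gamma})\cN$ from the strip. This is summable over dyadic $b$, and the part of each strip with large $|u|$ is uniformly small. Cutting $f$ off to a large compact set away from the diagonal therefore changes both sides of \eqref{resC} by an arbitrarily small multiple of $\cN$.
\end{proof}

\subsection{The Spectral Correlation Function}

\begin{theorem}\label{TR}
For $f=\delta_{\lambda_1}(u)\delta_{\lambda_2}(v)$ and $\eta\le B\le B_0$,
\begin{equation}\label{resR}
R[f]=\sum_{x\ne y}\rho_x(E)\rho_y(E)\big(\cR_{t_{xy}}[f]-1\big)-\sum_x\rho_x(E)^2+o(N\cN).
\end{equation}
\end{theorem}

\begin{proof}
Let $F(\zeta)=\int\rho_0(\varepsilon)\delta_\zeta(\varepsilon)d\varepsilon$. This function is bounded and Lipschitz on the closed upper half-plane, and equals $\rho_0$ on the real axis. Put $F_{x,j}=F(\zeta_x^\Lambda(z_j))$, which is the average of $\im G_{xx}(z_j)/\pi$ over $\varepsilon_x$, and $Z_j=\sum_xF_{x,j}$. Then
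\begin{equation}\label{split}
R[f]=\sum_{\{x,y\}}\av{D_{xy}-F_{x,1}F_{y,2}-F_{y,1}F_{x,2}}-\sum_x\av{F_{x,1}F_{x,2}}+\mathrm{Cov}(Z_1,Z_2).
\end{equation}
Appendix B shows that the covariance is $o(N\cN)$.

By \eqref{dz}, $\av{F_{x,j}}=\rho_x+o(1)$. By \eqref{loc} with $A=\{x\}$, $\mathrm{Var}\,F_{x,j}\le cB^s=o(\cN)$. Since $\cN\ge1$, the second sum in \eqref{split} is $\sum_x\rho_x^2+o(N\cN)$.

Consider a term of the first sum, with $t=t_{xy}$. For $t\in[1/T,T]$ it equals $2\rho_x\rho_y(\cR_t[f]-1)+o(1)$, by Theorem \ref{Tk}, \eqref{approx} and the independence of $\xi_1$ and $\xi_2$. Also $|\cR_t[f]-1|\le c\min(1,t)$. By the summation rule, it remains to bound the term by $c\min(1,t^s)$. The bound $c$ follows from Lemma \ref{Lmin}.

Let $M_0$ be the diagonal part of $M$, and let $D^0$ be $D_{xy}$ computed from $M_0$. Put $\beta=\max_j|w_{xy}(z_j)|/\im z_j$. At $z=z_j$, the matrix $Y=-\im M_0$ is at least $\im z_j$. Conjugation by $Y^{-1/2}$ turns $M_0$ into a matrix $\hat M_0$ with $\im\hat M_0=-1$, and $M$ into $\hat M=\hat M_0+W$ with $\|W\|\le\beta$. We have
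\[
\im\hat M^{-1}=(\hat M^{-1})^*(-\im\hat M)\hat M^{-1},\qquad \hat M^{-1}=(1+\hat M_0^{-1}W)^{-1}\hat M_0^{-1},
\]
and $\|\hat M_0^{-1}\|\le1$. For $\beta\le1/4$ it follows that $\im M^{-1}=(1+O(\beta))\im M_0^{-1}$ as quadratic forms.

The function $D_{xy}$ is bilinear and monotone in the two positive matrices $\im G_S(z_j)$. Hence $D_{xy}=(1+O(\beta))D^0$. The averages of $D_{xy}$ and $D^0$ over $\varepsilon_x,\varepsilon_y$ are always bounded, and $\beta$ does not depend on these variables. Thus
\[
|\av{D_{xy}-D^0}|\le c\av{\min(1,\beta)}\le c\,t^s .
\]
The average of $D^0$ over $\varepsilon_x,\varepsilon_y$ is $F(\zeta_x^{\Lambda\setminus y}(z_1))F(\zeta_y^{\Lambda\setminus x}(z_2))$ plus the term with $x\leftrightarrow y$. Restoring the removed site in each factor costs, by \eqref{pair} and \eqref{FM}, at most
\begin{equation}\label{remove}
c\av{|w_{xy}|^s\,|G^{\Lambda\setminus x}_{yy}|^{s/2}}\le c\,\sigma_{xy}^s\le c\,t^s,
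\end{equation}
where we averaged over $\varepsilon_y$ first.
\end{proof}

Theorems \ref{TC} and \ref{TR} contain the two-level formulas of \cite{KYC} for $C_2$ and $R_2$ as the limit $B\to0$ at fixed $\eta/B$, where $\rho_x,J_x\to\rho_0(E)$. In that limit it is enough to assume $0\le\varphi(k)\le c|k|^{-\alpha}$. Only case (a) of Section 5 then occurs, and all a priori bounds hold with $B|x-y|^{-\alpha}$ in place of $\sigma_{xy}$. A pair with $\varphi=0$ has $w=o(\eta)$ and contributes $o(1)$ to \eqref{resC}, by \eqref{dom}.

\section{Application to the Insulating PLBRMT}

Let $\Lambda$ be a cube of side $L$, and keep $B\le B_0$ fixed. By Lemma \ref{Lloc} and \eqref{rhoJ}, $\rho_x$ and $J_x$ tend to limits $\rho(E)$ and $J(E)$ as $x$ moves away from the boundary. The ratio
\[
I(E)=J(E)/\rho(E)
\]
is the mean inverse participation ratio of the infinite system. Since $1<\|U\|<\infty$ almost surely, $0<I(E)<1$. There are two regimes, according to the ratio of $L$ to the resonance length $r_\eta=(B/\eta)^{1/\alpha}$.

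1) $L/r_\eta\to\infty$. By the tail estimate following \eqref{count}, the boundary layer is negligible, and the sums over $y$ become Riemann sums. For $\mathcal F=\cC$ or $\cR-1$,
\[
\sum_y\mathcal F(\omega/\sigma_{xy})\sim v_d\Big(\frac B\omega\Big)^\gamma\,\gamma\int_0^\infty\varpi^{\gamma-1}\mathcal F(\varpi)\,d\varpi,
\]
where $v_d$ is the volume of the unit ball. The left side is bounded by $c(B/\omega)^\gamma$ for all $\omega$, so we may integrate against $f$.

Insert the Gaussian representations \eqref{cR} and \eqref{cC}, and substitute $b=2|g|/\varpi$. The required integrals are
\begin{gather*}
\av{(2|g|)^\gamma}=\frac{8^{\gamma/2}}{\sqrt\pi}\Gamma\Big(\frac{1+\gamma}2\Big),\qquad
\gamma\int_0^\infty\frac{(1-b^2)_+^{-1/2}-1}{b^{1+\gamma}}\,db=-\frac{\sqrt\pi\,\Gamma(1-\frac\gamma2)}{\Gamma(\frac{1-\gamma}2)},\\
\frac\gamma2\int_0^1\frac{b^{1-\gamma}\,db}{\sqrt{1-b^2}}=\frac{\gamma}{2(1-\gamma)}\,\frac{\sqrt\pi\,\Gamma(1-\frac\gamma2)}{\Gamma(\frac{1-\gamma}2)} .
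\end{gather*}
Define
\begin{equation}\label{A}
A=v_d\,8^{\gamma/2}\,\frac{\Gamma(\frac{1+\gamma}2)\,\Gamma(1-\frac\gamma2)}{\Gamma(\frac{1-\gamma}2)} .
\end{equation}
For the test functions of Theorems \ref{TR} and \ref{TC} respectively, we obtain
\begin{align}
\frac{R[f]}N&=-\rho^2A\Big(\frac B\eta\Big)^\gamma\iint\frac{f(u,v)}{|u-v|^\gamma}\,du\,dv+o(\eta^{-\gamma}),\\
\frac1N\sum_xC_x[f]&=\frac{\gamma}{2(1-\gamma)}\,\rho^2IA\Big(\frac B\eta\Big)^\gamma\iint\frac{f(u,v)}{|u-v|^\gamma}\,du\,dv+o(\eta^{-\gamma}).
\end{align}
Since $N\Delta\to1/\rho$, this is the precise form of \eqref{headline}.

The amplitude of $R_2$ receives no correction in $B$. The amplitude of $C_2$ is smaller than its two-level value by the factor $I(E)$, so the unrenormalized two-level formula fails at every fixed $B$. The ratio $-C_2/R_2$ tends to $I(E)\,d/[2(\alpha-d)]$.

As a check, let $d=1$ and formally let $\gamma\to1$. Then $\gamma A/[2(1-\gamma)]\to\sqrt{2\pi}$. The convention of \cite{KYC} corresponds to $B\to B/\sqrt2$, and with $I=1$ we recover their result $NC\simeq\sqrt\pi B/\omega$.

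2) $L/r_\eta$ fixed. Put $\omega=\varpi BL^{-\alpha}$, which is far below the level spacing. In the same smoothed sense, Theorems \ref{TC} and \ref{TR} give
\begin{equation}
1+R_2\to\iint\cR(\varpi|x-y|^\alpha)\,dx\,dy,\qquad C_2\to I(E)\iint\cC(\varpi|x-y|^\alpha)\,dx\,dy,
\end{equation}
with $x,y\in[0,1]^d$. The level repulsion is thus described by a scaling function that is independent of $B$ and $E$. The ratio of the two limits is the scaled LDOS correlator of \cite{KYC}. As $\varpi\to0$ it saturates at $I(E)/4$.

\section{Conclusions}

For orthogonal insulators with power law hopping, the two-level term of the VE is the exact low frequency limit at fixed $B$, once its prefactors are replaced by $\rho_x\rho_y$ and $J_x\rho_y$ (Eqs.~\eqref{resC}, \eqref{resR}). Resonances of any fixed number of levels likewise keep their bare form (Theorem \ref{Tk}). The reason is that two distant localized states communicate through a single long hop, whose amplitude between normalized states is Gaussian with the bare variance. The proof does not assume that the VE converges.

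The results have four limitations. They concern correlation functions resolved to an arbitrarily small fixed fraction of the frequency, not pointwise values. We give no rate for the error terms. The threshold $B_0$ comes from the sufficient condition \eqref{cond} and vanishes as $\alpha\to d$. Finally, the critical ensemble $\alpha=d$ is not covered, because the path sums of Section 4 diverge there.

\appendix
\section{The Hopping Between Distant Sites}

We prove \eqref{jump} in case (b). The argument is an instance of the one-big-jump principle for heavy-tailed sums. For large $r$ the sets $A_j$ are disjoint. Define
\[
\tilde w_{ij}=\sum_{m\in A_i,\ l\in A_j}\tilde U_i(m)V_{ml}\tilde U_j(l).
\]
Given the matrices $H_{A_1},\dots,H_{A_k}$, the $\tilde w_{ij}$ with $i<j$ are independent centred Gaussians. Their variances are $\sigma_{x_ix_j}^2K_iK_j(1+o(1))$, because $\sigma_{ml}/\sigma_{x_ix_j}\to1$ uniformly on $A_i\times A_j$. Let $g_{ij}$ be $\tilde w_{ij}$ divided by its conditional standard deviation. These variables have the independence properties stated in Proposition \ref{Plin}.

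It remains to show that $w_{xy}-\tilde w_{ij}=o(\eta)$ for $x=x_i$, $y=x_j$. Both quantities are sums over self-avoiding paths from $x$ to $y$. For $w_{xy}$ this follows from \eqref{w} and \eqref{paths}. For $\tilde w_{ij}$, apply \eqref{paths} to $\tilde U_i$, and for $l\ne y$ to
\[
\tilde U_j(l)=-G^{A_j\setminus y}_{ll}\sum_nU_l^{A_j\setminus y}(n)V_{ny}.
\]
The paths of $\tilde w_{ij}$ run inside $A_i$, make one step to $A_j$, and stay there. Their terms are those of $w_{xy}$, with each diagonal Green's function restricted to $A_i$ or $A_j$ and evaluated at $E$. The bound \eqref{weight} applies to both sums.

Call a path \emph{regular} if it stays within distance $\ell_0$ of $x$, makes one step, and then stays within distance $\ell_0$ of $y$. An irregular path of $n$ steps has one step of length at least $|x-y|/n$ and another of length greater than $\ell_0/n$. The total weight of the irregular paths is therefore at most
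\[
c\,\sigma_{xy}^s\sum_{n\ge2}n^{2+\alpha s}\kappa^{n-2}\sum_{|l|>\ell_0/n}q(l).
\]
The double sum vanishes as $\ell_0\to\infty$.

For fixed $\ell_0$ the number of regular paths is bounded. Each of their terms contains one long hop, which is $O(\eta)$ in probability, and a bounded number of tight factors. By Lemma \ref{Lloc}, the corresponding factors in $w_{xy}$ and $\tilde w_{ij}$ differ by $o(1)$. Letting first $\eta\to0$ and then $\ell_0\to\infty$ proves the claim.

\section{Fluctuations of the Smoothed Density of States}

Let $z=E+\eta\lambda$ and $Z=\sum_xF(\zeta_x^\Lambda(z))$. We show that $\mathrm{Var}\,Z=o(N\cN)$ for $\eta\le B$. The estimate of the covariance in \eqref{split} then follows from Cauchy--Schwarz.

Put $X_{xl}=|F(\zeta_x^\Lambda)-F(\zeta_x^{\Lambda\setminus l})|$ for $x\neq l$, and $X_{ll}=|F(\zeta_l^\Lambda)-F(z)|$. Order the sites and group the independent entries of $H$ into the rows of its lower triangle. The quantity $F(z)+\sum_{x\neq l}F(\zeta_x^{\Lambda\setminus l})$ does not depend on row $l$. The Efron--Stein inequality \cite{BLM} states that $\mathrm{Var}\,Z\le\sum_l\av{(Z-Z_l)^2}$ whenever $Z_l$ does not depend on the $l$-th group. Hence
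\[
\mathrm{Var}\,Z\le\sum_l\av{Y_l^2},\qquad Y_l=\sum_xX_{xl}.
\]
By \eqref{loc} and \eqref{remove},
\begin{equation}\label{X1}
X_{xl}\le c,\qquad\av{X_{xl}}\le cB^s(1+|x-l|)^{-\alpha s}.
\end{equation}

We also need a deterministic bound. We have $\pi F=\im m$, where $m(\zeta)=\int\rho_0(\varepsilon)(\varepsilon-\zeta)^{-1}d\varepsilon$. Stieltjes transforms of Schwartz functions are bounded, and
\[
m'(\zeta)=\int\frac{\rho_0'(\varepsilon)\,d\varepsilon}{\varepsilon-\zeta},\qquad \zeta^2m'(\zeta)=1+\int\frac{\varepsilon^2\rho_0'(\varepsilon)\,d\varepsilon}{\varepsilon-\zeta}.
\]
So $|m'|\le c/(1+|\zeta|^2)$, and $F$ is Lipschitz in the chordal metric of the upper half-plane. Since $|\varepsilon-\zeta|^2\le(1+\varepsilon^2)(1+|\zeta|^2)$, we get for $x\neq l$
\[
X_{xl}\le c(1+\varepsilon_x^2)\,|G_{xx}-G^{\Lambda\setminus l}_{xx}|=c(1+\varepsilon_x^2)\frac{|G_{xl}|^2}{|G_{ll}|}.
\]
The Ward identity $\sum_x|G_{xl}|^2=\im G_{ll}/\im z$ then gives
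\[
\sum_xX_{xl}/(1+\varepsilon_x^2)\le c/\eta .
\]

Let $Y_l(r)$ be the part of $Y_l$ with $|x-l|\le r$. Always $Y_l(r)\le c(1+r)^d$. Outside an event of probability $c\eta(1+r)^{-2d-1}$, every $\varepsilon_x^2$ in this ball is at most $c\ln[(2+r)/\eta]$, so that $Y_l(r)\le c\eta^{-1}\ln[(2+r)/\eta]$. Using $Y_l^2\le2\sum_xX_{xl}Y_l(|x-l|)$ and \eqref{X1}, we find, with $r=|x-l|$,
\begin{align*}
\av{Y_l^2}&\le c\eta+cB^s\sum_x(1+r)^{-\alpha s}\min\Big\{(1+r)^d,\ \frac1\eta\ln\frac{2+r}\eta\Big\}\\
&\le c\eta+cB^s\big(1+\eta^{-(2-s/\gamma)}\big)\ln\frac1\eta .
\end{align*}
In the last step the sum was split at $r^d=1/\eta$. Condition \eqref{cond} gives $2-s/\gamma<\gamma$. Moreover $B^s\le cB^\gamma$ and $\cN\ge1$, so the right-hand side is $o(\cN)$.

\end{document}
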